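\documentclass[onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Zt}{\mathbb{Z}_3}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Unif}{\mathrm{Unif}}
\newcommand{\GHZ}{\mathrm{GHZ}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Sublinear Quantum Communication Can Increase\\ Entanglement Conversion Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the asymptotic conversion of multipartite states by local operations and classical communication (LOCC). Thapliyal and Smolin showed that a sublinear amount of quantum communication does not help for pure states, and asked whether it can help for mixed states. We show that it can. We give explicit six-party states $\rho,\sigma$ such that $n$ copies of $\rho$ can be converted to $n$ copies of $\sigma$ using $O(\sqrt n\log^2 n)$ qubits of communication, whereas the LOCC rate is strictly less than $1$. The same pair shows that a vanishing-error LOCC rate can be increased by a correlated catalyst, or by constraining only the marginals of the output copies. It also shows that LOCC rates need not be continuous or satisfy a strong converse.
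\end{abstract}

\section{Introduction}

Suppose that several parties share $n$ copies of a state $\rho$, and want to turn them into as many copies of a state $\sigma$ as possible by local operations and classical communication (LOCC). The optimal rate with error $\epsilon$, and the optimal rate with vanishing error, are
\begin{align*}
R_\epsilon(\rho\to\sigma)&:=\limsup_{n\to\infty}\frac1n\sup\Big\{k:\ \exists\Lambda\in\mathrm{LOCC},\ \tfrac12\big\|\Lambda(\rho^{\otimes n})-\sigma^{\otimes k}\big\|_1\le\epsilon\Big\},\\
R(\rho\to\sigma)&:=\inf_{\epsilon>0}R_\epsilon(\rho\to\sigma).
\end{align*}
Now suppose that the parties may also exchange $o(n)$ qubits, for example by teleportation with $o(n)$ shared GHZ states. This model is called LOCCq, and we write $R_{\mathrm q}(\rho\to\sigma)$ for its vanishing-error rate.

Both models were formulated by Bennett, Popescu, Rohrlich, Smolin and Thapliyal \cite{bprst}. Since the extra resource has rate zero, it is natural to expect $R_{\mathrm q}=R$. Thapliyal and Smolin \cite{ts} proved this in 2002 for pure states, and observed that it holds whenever GHZ states can be distilled from the source. They left open whether LOCCq is more powerful than asymptotic LOCC for mixed states.

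There is a similar question about catalysis. If $R(\rho\to\sigma)\ge1$, then a single copy of $\rho$ can be converted to $\sigma$, to any accuracy, with a catalyst that is returned in its original state and is almost uncorrelated with the output \cite{kds}. Whether the converse holds is raised in \cite{gks}, and it has been proved only after weakening the error criterion \cite{gks,aps}. Lami, Regula and Streltsov \cite{lrs} asked whether there is any transformation whose rate is improved by correlated catalysts.

We give one pair of states $\rho,\sigma$, shared by six parties who hold two qutrits each, for which both kinds of assistance help. Our results for this pair are as follows.
\begin{itemize}
\item \emph{Sublinear quantum communication} (Theorems \ref{thm:main} and \ref{thm:loccq}). We have
\begin{equation}
R(\rho\to\sigma)<1\le R_{\mathrm q}(\rho\to\sigma),\label{eq:main}
\end{equation}
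and $O(\sqrt n\log^2n)$ qubits suffice for the second inequality. This settles the question in \cite{ts}.\footnote{The definition of asymptotic reducibility in \cite{bprst,ts} does not require $n\to\infty$. It still implies $R\ge1$, because a sufficiently accurate conversion can be repeated many times in parallel.}
\item \emph{Catalysis and marginal constraints} (Proposition \ref{prop:cat}). One copy of $\rho$ can be converted exactly to $\sigma$ with a catalyst, leaving an arbitrarily small correlation. Hence catalytic convertibility does not imply $R\ge1$, and correlated catalysts can increase a vanishing-error rate. Rate $1$ is also achievable without assistance if we only require each output copy to have marginal $\sigma$.
\item \emph{No strong converse} (Proposition \ref{prop:strong}). We have $R_{0.1}(\rho\to\sigma)\ge1>R(\rho\to\sigma)$.
\item \emph{No continuity} (Corollary \ref{cor:disc}). The function $R(\,\cdot\to\sigma)$ is discontinuous at $\rho$.
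\end{itemize}

The main work is the first inequality in \eqref{eq:main}. Both states encode a pair of correlated classical strings. The number of positions where the strings agree has the same mean in $\rho^{\otimes n}$ and $\sigma^{\otimes n}$, but a larger variance in $\rho^{\otimes n}$. With quantum communication, the parties can measure this number cheaply and correct it. We show that an LOCC protocol of rate close to $1$ cannot remove the excess variance.

Our argument does not give a numerical value for the gap $1-R(\rho\to\sigma)$. It also uses six parties, and we do not know whether any of these separations occurs with two.

\subsection*{Notation}

Logarithms are natural. We write $H$ for Shannon and von Neumann entropy, $D(\cdot\Vert\cdot)$ for relative entropy, $\dTV$ for total variation distance, and $\Unif$ for the uniform distribution on the relevant set. The Euclidean norm of a vector is $|\cdot|$. For matrices, $\|\cdot\|_1$ is the trace norm, $\|\cdot\|_2$ is the Frobenius norm, and $\langle F,G\rangle:=\tr(F^\top G)$. A \emph{contraction} is a matrix with operator norm at most $1$. A random variable is \emph{generated from} $W$ if it is conditionally independent of the other variables given $W$. Asymptotic statements may be taken along an infinite set of values of $n$. LOCC protocols have finitely many rounds and outcomes; allowing limits of such protocols does not change $R$.

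\section{Related Works}

Previous results on vanishing-error catalytic rates under LOCC identify cases where catalysts do not help. Ganardi, Kondra and Streltsov \cite{gks} showed that, for distillable sources, correlated catalysis is equivalent to asymptotic conversion in which only the marginals of the output copies are constrained. Ao, Philip and Streltsov \cite{aps} extended this to all sources, proved that the catalytic and marginal rates are equal, and deduced that catalysts do not increase the distillable entanglement. Catalysts do not lower the entanglement cost either, and the entanglement cost has a strong converse \cite{schmitt,wyderka,pg}. The distillable entanglement is continuous \cite{ss}. In comparison, we show that the common value of the catalytic and marginal rates can exceed $R$, and that the strong converse and continuity do not extend to general multipartite conversions.

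Ganardi \cite{ganardi} found a catalytic advantage for the \emph{zero-error} entanglement cost, which disappears when a vanishing error is allowed \cite{pg}. Our catalytic protocol uses the same exchange of subsystems as \cite{ganardi}. The new part is the upper bound on the unassisted rate.

Fluctuations of order $\sqrt n$ also explain why entanglement dilution needs $\Omega(\sqrt n)$ bits of classical communication \cite{hl,hw}. In our setting, classical communication is unlimited, and the obstruction is related to the Gap-Hamming problem. Estimating the distance between two strings to within $\sqrt n$ needs $\Omega(n)$ classical bits \cite{cr,vidick,sherstov} and reveals $\Omega(n)$ bits of information \cite{kllrx,hlps}, whereas $O(\sqrt n\log n)$ qubits suffice \cite{bcw,bhmt}. Lemma \ref{lem:predict} is a form of this known lower bound, and we include a short proof. The lower bound alone does not limit state conversion, since a protocol may re-encode the strings without estimating anything. We deal with such protocols in Lemma \ref{lem:linear}. That lemma extends the equality case of the maximal correlation bound \cite{witsenhausen} to protocols that reveal $o(n)$ information. Its proof combines the pinning technique \cite{montanari,rt} with its Gaussian version \cite{eldan,em}.

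\section{The Source and the Target}

The six parties form two groups, $A=A_1A_2A_3$ and $B=B_1B_2B_3$. A group stores a trit $x\in\Zt$ in the code of Cleve, Gottesman and Lo \cite{cgl},
\[
|\bar x\rangle:=\frac1{\sqrt3}\sum_{r\in\Zt}|r\rangle|r+x\rangle|r+2x\rangle ,
\]
with one qutrit for each party. Strings are stored trit by trit. For a distribution $\mu$ on pairs of strings, let
\[
\Gamma(\mu):=\sum_{x,y}\mu(x,y)\,|\bar x\rangle\langle\bar x|_A\otimes|\bar y\rangle\langle\bar y|_B .
\]
The \emph{code space} is the span of the vectors $|\bar x\rangle|\bar y\rangle$. Note that $\Gamma(\mu)$ is separable between $A$ and $B$, so six-party GHZ states cannot be distilled from it.

\begin{defn}\label{def:states}
Let $Q$ be the distribution of a pair of trits $(X,Y)$, where $X$ is uniform, and $Y$ is a copy of $X$ with probability $1/2$ and an independent uniform trit otherwise. Let $P$ be the following distribution of $(X,Y)\in\Zt^2\times\Zt^2$. Take $X$ uniform. Independently take
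\[
S=\emptyset,\ \{1\},\ \{2\},\ \{1,2\}\quad\text{with probabilities}\quad\tfrac38,\ \tfrac18,\ \tfrac18,\ \tfrac38 .
\]
Let $Y$ copy $X$ at the positions in $S$, and let its other trits be independent and uniform. The source and the target are
\[
\rho:=\Gamma(P),\qquad\sigma:=\Gamma(Q^{\otimes2}).
\]
\end{defn}

An \emph{agreement} of two strings is a position where their trits are equal. The next proposition collects the elementary facts we need, and is proved in Appendix \ref{app:basic}.

\begin{prop}\label{prop:basic}
The following hold.
\begin{itemize}
\item (Shares). For any state supported on the code space, the reduced state of each single party is maximally mixed.
\item (Symmetries). Local unitaries can permute the positions of a stored string, and can apply any permutation of $\Zt$ to a stored trit.
\item (Moments). Under $P$, the pair of trits at each position has distribution $Q$. The number of agreements has mean $4n/3$ under both $P^{\otimes n}$ and $Q^{\otimes2n}$. Its variance is $5n/9$ under $P^{\otimes n}$ and $4n/9$ under $Q^{\otimes2n}$.
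\end{itemize}
\end{prop}

Our main theorem says that the excess variance costs a constant fraction of the copies. It is proved in Sections \ref{sec:reduction}--\ref{sec:linear}.

\begin{thm}\label{thm:main}
The states in Definition \ref{def:states} satisfy $R(\rho\to\sigma)<1$.
\end{thm}

\section{Conversions at Rate One}

We first describe an LOCC operation that we call \emph{symmetrization}. Given two stored strings of length $k$, apply the same uniformly random permutation of positions to both. Then, independently at each position, apply the same uniformly random permutation of $\Zt$ to both trits. The resulting pair is uniform given its number of agreements $K$, and $Q^{\otimes k}$ has this property too. Hence the trace distance between the resulting state and $\Gamma(Q^{\otimes k})$ is
\begin{equation}
\dTV\big(P_K,\mathrm{Bin}(k,2/3)\big),\label{eq:sym}
\end{equation}
where $P_K$ is the distribution of $K$. It therefore suffices to correct $P_K$.

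\begin{thm}\label{thm:loccq}
The state $\rho^{\otimes n}$ can be converted to $\sigma^{\otimes n}$ with vanishing error, using LOCC and $O(\sqrt n\log^2n)$ qubits of communication.
\end{thm}

\begin{IEEEproof}
The input is a mixture of the states $|\bar x\rangle|\bar y\rangle$ with $x,y\in\Zt^{2n}$. We implement a query to these strings as in \cite{bcw}. Party $A_1$ holds a register containing a position $j$, and a work trit set to $0$. These registers are passed through $A_1,A_2,B_1,B_2$, who add their $j$-th shares to the work trit with signs $-,+,+,-$. The work trit now has the definite value $x_j-y_j$. Party $B_2$ applies the phase $-1$ if this value is $0$, and the additions are undone in reverse order. This leaves $|\bar x\rangle|\bar y\rangle$ unchanged and uses $O(\log n)$ qubits. A controlled query is implemented in the same way.

For an integer $c\ge2$, amplitude estimation \cite[Theorem 12]{bhmt} uses $O(r)$ queries to estimate the fraction of marked positions to within $\pi c/r+(\pi c/r)^2$, with probability at least $1-1/(2c-2)$. Take $r=\lceil\sqrt n\log n\rceil$ and $c=\lceil\sqrt{\log n}\rceil$. Then $A_1$ obtains an integer $\hat K$ such that $(K-\hat K)/\sqrt n\to0$ in probability, where $K$ is the number of agreements.

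Next, $A_1$ draws $K^*\sim\mathrm{Bin}(2n+r,2/3)$ independently. By Proposition \ref{prop:basic}, $K^*-K$ has mean $2r/3$ and variance $O(n)$, so $0\le K^*-\hat K\le r$ with probability tending to $1$. In this case, $A_1$ encodes $r$ new pairs of trits with exactly $K^*-\hat K$ agreements, and distributes them using $O(r)$ qubits. The total number of agreements is now $K^*+(K-\hat K)$, where the two terms are independent. By unimodality, shifting $\mathrm{Bin}(2n+r,2/3)$ by $j$ changes it by $O(|j|/\sqrt n)$ in total variation. Hence \eqref{eq:sym} tends to $0$. The parties symmetrize, and discard $r$ positions.
\end{IEEEproof}

It follows that an arbitrarily small admixture of GHZ states raises the rate by a fixed amount. Give each party two more levels, and let $\GHZ$ be the six-party GHZ state on these levels.

\begin{cor}\label{cor:disc}
For $0<\lambda<1$, we have $R((1-\lambda)\rho+\lambda\,\GHZ\to\sigma)\ge1-\lambda$. Hence $R(\,\cdot\to\sigma)$ is discontinuous at $\rho$.
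\end{cor}

\begin{IEEEproof}
A local measurement separates the two components without disturbing them. With high probability, it gives $(1-\lambda)n-o(n)$ copies of $\rho$ and $\lambda n-o(n)$ GHZ states. Each GHZ state can teleport one qubit between any two parties. Now apply Theorems \ref{thm:loccq} and \ref{thm:main}.
\end{IEEEproof}

The correction can be omitted if a constant error is acceptable.

\begin{prop}\label{prop:strong}
We have $R_{0.1}(\rho\to\sigma)\ge1$.
\end{prop}

\begin{IEEEproof}
Symmetrize $\rho^{\otimes n}$. By the local central limit theorem, \eqref{eq:sym} tends to $\dTV(\mathrm N(0,5),\mathrm N(0,4))$. By Pinsker's inequality, this is at most $\frac12\sqrt{1/4-\log(5/4)}<0.1$.
\end{IEEEproof}

Alternatively, the unwanted correlation can be moved to other output copies, or into a catalyst.

\begin{prop}\label{prop:cat}
Local unitaries convert $\rho^{\otimes2}$ to a state whose two marginals are both $\sigma$. Moreover, for every $\epsilon>0$, there are a state $\kappa$ and an LOCC protocol $\Lambda$ such that $\Lambda(\rho\otimes\kappa)$ has marginals exactly $\sigma$ and $\kappa$, and $\|\Lambda(\rho\otimes\kappa)-\sigma\otimes\kappa\|_1\le\epsilon$.
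\end{prop}

\begin{IEEEproof}
For the first claim, swap the second positions of the two copies. For the second claim, take $\kappa=\Gamma(Q^{\otimes\ell})$, and swap the second position of $\rho$ with a uniformly random position of $\kappa$. The marginals are as stated by Proposition \ref{prop:basic}. Let $w_0$ be the pair at the first position of the output, and $w_1,\dots,w_\ell$ the pairs in the catalyst. The likelihood ratio of the joint distribution to the product of its marginals is
\[
\frac1\ell\sum_{j=1}^\ell\frac{P(w_0,w_j)}{Q(w_0)Q(w_j)} .
\]
As in the convex split lemma \cite{adj}, this has mean $1$ and variance $O(1/\ell)$ under the product distribution. Hence the distance is $O(\ell^{-1/2})$.
\end{IEEEproof}

Running $n$ instances in parallel converts $\rho^{\otimes n}$ exactly to $\sigma^{\otimes n}$, so the correlated-catalytic rate is at least $1$.

\section{Reduction to a Classical Problem}\label{sec:reduction}

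Each party is maximally entangled with the others, both in $\rho$ and in $\sigma$. A protocol of rate $1$ must preserve almost all of this entanglement, and so it can neither read nor erase much of the stored strings. This section makes the statement precise.

From now on, $(X,Y)\sim P^{\otimes n}$, with \emph{blocks} $X_i,Y_i\in\Zt^2$ for $i=1,\dots,n$. Let $L:=n\log9=H(X)$. Let $S$ be the set of all copied positions, with part $S_i$ in block $i$. We regard $S$ as generated from $(X,Y)$.

\begin{defn}
A \emph{scheme} consists of a finite random variable $M$ and outputs $X',Y'\in\Zt^{2n}$ such that
\begin{equation}
\mathbb P(m,x',y'\,|\,x,y)=a(x,m,x')\,b(y,m,y')\label{eq:scheme}
\end{equation}
for some nonnegative functions $a,b$. A sequence of schemes is \emph{conservative} if
\[
I(X,Y;M)=o(n),\qquad H(X'|M)\ge L-o(n),\qquad H(Y'|M)\ge L-o(n).
\]
\end{defn}

\begin{thm}\label{thm:classical}
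No conservative sequence of schemes satisfies $\dTV(P_{X',Y'},Q^{\otimes2n})\to0$.
\end{thm}

Theorem \ref{thm:classical} is proved in the next section. We first show that it implies Theorem \ref{thm:main}, using a quantitative form of the argument for states with equal entropies in \cite{bprst}.

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
Suppose that $R(\rho\to\sigma)\ge1$. Along an infinite set of $n$, there are protocols converting $\rho^{\otimes n}$ to $\sigma^{\otimes k}$ with vanishing error, where $n-o(n)\le k\le n$. We may assume that in each step, one party applies an instrument with one Kraus operator per outcome and announces the outcome. A discarded system is measured in a basis. Let $M$ be the list of all outcomes.

Purify the input as
\[
\sum_{x,y}\sqrt{P^{\otimes n}(x,y)}\,|\bar x\rangle_A|\bar y\rangle_B|x,y\rangle_E .
\]
Given the outcomes so far, the state of the six parties and $E$ is always pure. For a set $\mathcal G$ of these seven systems, let $\Delta(\mathcal G)$ be its initial entropy minus its final entropy conditional on $M$. We claim that
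\begin{equation}
\Delta(\mathcal G)\le\sum_p\Delta(p),\label{eq:drop}
\end{equation}
where $p$ ranges over the six parties. Condition on the past, and consider a step by party $p$ with outcome $J$. Let $p^{\mathrm c}$ be the set of the other six systems. If $p\notin\mathcal G$, the average state of $\mathcal G$ is unchanged, so its expected entropy decreases by $I(J;\mathcal G)\in[0,I(J;p^{\mathrm c})]$. By purity, the decrease lies in the same interval if $p\in\mathcal G$, and it equals $I(J;p^{\mathrm c})$ if $\mathcal G=\{p\}$. Summing over the steps gives \eqref{eq:drop}.

The output lies in the code space with probability $1-o(1)$. Hence, projecting onto the code space and normalizing changes the final state of $(M,A,B)$ by $o(1)$ in trace norm. By the Alicki--Fannes inequality \cite{af}, it changes the entropy of any output system conditional on $M$ by $o(n)$. Proposition \ref{prop:basic} then gives $\Delta(p)=(n-k)\log9+o(n)=o(n)$. By \eqref{eq:drop},
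\[
I(E;M)=\Delta(E)=o(n),\qquad H(A|M)=L-\Delta(A)=L-o(n).
\]

Let $(X,Y)$ be the result of measuring $E$, so that $I(X,Y;M)=o(n)$. Measure the output qutrits in the standard basis. Let $X'$ be the result of $A_2$ minus the result of $A_1$, and define $Y'$ likewise. On the code space, $X'$ is the outcome of measuring $A$ in the basis $\{|\bar x\rangle\}$. Therefore $H(X'|M)\ge H(A|M)$ for the projected state, and $H(X'|M)\ge L-o(n)$ for the actual state. The same holds for $Y'$. The Kraus operator of each value of $M$ is a tensor product between $A$ and $B$, which gives \eqref{eq:scheme}. Also, $\dTV(P_{X',Y'},Q^{\otimes2k})\to0$.

Finally, append $2(n-k)$ independent samples of $Q$ to $(X',Y')$, and include them in $M$. This gives a conservative sequence of schemes that contradicts Theorem \ref{thm:classical}.
\end{IEEEproof}

\section{The Variance Cannot Decrease}

We represent trits by vectors. For $x\in\Zt$, let $\phi(x):=\sqrt2\,(\cos(2\pi x/3),\sin(2\pi x/3))$. For a block $x=(x_1,x_2)$, let
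\[
\xi(x):=\big(\phi(x_1),\ \phi(x_2),\ \phi(x_1)\otimes\phi(x_2)\big)\in\mathbb R^8 .
\]
The coordinates of $\xi$ form an orthonormal basis of the zero-mean functions of a uniform block. We apply $\phi$ and $\xi$ to strings by concatenation. Let $d:=4n$, and let $\bx,\by,\bx',\by'\in\mathbb R^d$ be the images of $X,Y,X',Y'$ under $\phi$. Each has squared norm $d$. Put
\[
T:=\langle\bx,\by\rangle,\qquad T':=\langle\bx',\by'\rangle .
\]
If $X$ and $Y$ have $K$ agreements, then $T=3K-2n$. By Proposition \ref{prop:basic}, $T$ has mean $d/2$ and variance $5n$. Under $Q^{\otimes2n}$, the same statistic has mean $d/2$ and variance $4n$.

We will use Marton's inequality \cite{marton}: a distribution $\nu$ on strings of length $k$ can be coupled with a product distribution $\mu^{\otimes k}$ so that the expected number of differing coordinates is at most $\sqrt{kD(\nu\Vert\mu^{\otimes k})/2}$. It has the following consequence, which is proved in Appendix \ref{app:moments}.

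\begin{lem}\label{lem:moments}
Let $\mu$ be a distribution on a finite set, and let $f$ be a vector-valued function with $\E_\mu f=0$ and $|f|\le c$. For a string $W=(W_1,\dots,W_k)$, write $\mathbf f:=(f(W_1),\dots,f(W_k))$. For every distribution $\nu$ of $W$,
\[
\big\|\E_\nu\mathbf f\mathbf f^\top-\E_{\mu^{\otimes k}}\mathbf f\mathbf f^\top\big\|_1+|\E_\nu\mathbf f|^2\le6c^2k^{3/4}D(\nu\Vert\mu^{\otimes k})^{1/4}.
\]
In particular, the right-hand side bounds $\|\Cov_\nu(\mathbf f)-\Cov_{\mu^{\otimes k}}(\mathbf f)\|_1$.
\end{lem}

We apply Lemma \ref{lem:moments} to conditional distributions, and average with Jensen's inequality. Thus, for $k=O(n)$, an average divergence of $O(\delta n)$ gives an average error of $O(\delta^{1/4}n)$.

Call a random variable $Z$ \emph{rectangular} if its conditional density given $(X,Y)=(x,y)$, with respect to some fixed measure, has the form $\alpha(x,z)\beta(y,z)$. The first of our two main lemmas says that a rectangular variable with little information does not help to predict $T$.

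\begin{lem}\label{lem:predict}
If $Z$ is rectangular and $I(X,Y;Z)=o(n)$, then $\Var(\E[T|Z])=o(n)$.
\end{lem}

\begin{IEEEproof}
Write $T-\E T=\sum_ih(X_i,Y_i)$, where $h$ has mean zero under $P$. Both $P(x,y)$ and $h(x,y)$ depend only on $y-x$. Hence the function $216\,P(x,y)h(x,y)$ has zero row and column sums, and equals $\xi(x)^\top\Theta\,\xi(y)$ for a fixed $8\times8$ matrix $\Theta$.

Let $\mathcal I:=\{i:S_i=\emptyset\}$. Let $\Theta_{\mathcal I}$ be block diagonal with $|\mathcal I|$ copies of $\Theta$, and put $\tilde T:=\xi(X_{\mathcal I})^\top\Theta_{\mathcal I}\,\xi(Y_{\mathcal I})$. Since
\[
\mathbb P(i\in\mathcal I\,|\,X,Y)=\frac{(3/8)/81}{P(X_i,Y_i)}=\frac1{216\,P(X_i,Y_i)},
\]
we have $\E[\tilde T|Z]=\E[T|Z]-\E T$. Let $W:=(Z,\mathcal I,X_{\mathcal I^{\mathrm c}},Y_{\mathcal I^{\mathrm c}})$. By Jensen's inequality, it suffices to show that $\E[(\E[\tilde T|W])^2]=o(n)$.

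Given $(\mathcal I,X_{\mathcal I^{\mathrm c}},Y_{\mathcal I^{\mathrm c}})$, the strings $X_{\mathcal I},Y_{\mathcal I}$ are independent and uniform, so $\E\tilde T^2=\E\|\Theta_{\mathcal I}\|_2^2$. Since $Z$ is rectangular, they are also independent given $W$. By the chain rule, their conditional distributions given $W$ have average divergence at most $I(X,Y;Z)$ from uniform. Let $\Sigma_X,\Sigma_Y$ be the covariance matrices of $\xi(X_{\mathcal I}),\xi(Y_{\mathcal I})$ given $W$, and let $N_X,N_Y$ be the positive parts of $\Id-\Sigma_X$ and $\Id-\Sigma_Y$. Lemma \ref{lem:moments} gives $\E\tr(N_X+N_Y)=o(n)$. We have
\begin{align*}
\Var(\tilde T|W)&\stackrel{(a)}{\ge}\tr\big(\Sigma_X\Theta_{\mathcal I}\Sigma_Y\Theta_{\mathcal I}^\top\big)\\
&\stackrel{(b)}{\ge}\tr\big((\Id-N_X)\Theta_{\mathcal I}(\Id-N_Y)\Theta_{\mathcal I}^\top\big)\\
&\ge\|\Theta_{\mathcal I}\|_2^2-\|\Theta\|_2^2\tr(N_X+N_Y),
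\end{align*}
where (a) uses conditional independence, and (b) uses $\Sigma_X\succeq\Id-N_X\succeq0$ and $\Sigma_Y\succeq\Id-N_Y\succeq0$. Therefore $\E[(\E[\tilde T|W])^2]=\E\tilde T^2-\E\Var(\tilde T|W)=o(n)$.
\end{IEEEproof}

The second lemma says that if a conservative scheme preserves the mean of $T$, then its outputs are almost linear in $\xi(X)$ and $\xi(Y)$, once a little more information is revealed. This information is used only in the analysis. The proof is in Section \ref{sec:linear}.

\begin{lem}\label{lem:linear}
Consider a conservative sequence of schemes with $\E T'\ge d/2-o(n)$. There are a random variable $Z_A$ generated from $(X,X')$, and a $d\times2d$ contraction $F$ that is a function of $(M,Z_A)$, such that
\[
I(X,X';Z_A|M)=o(n),\qquad\E|\bx'-F\xi(X)|^2=o(n).
\]
\end{lem}

Using Lemma \ref{lem:linear}, we will show that $T'-T$ can be estimated to within $o(\sqrt n)$ from a rectangular variable with little information. By Lemma \ref{lem:predict}, it is then almost uncorrelated with $T$, so it cannot cancel any of the fluctuation of $T$.

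\begin{IEEEproof}[Proof of Theorem \ref{thm:classical}]
Suppose that such a sequence exists. Since $|T'|\le d$, we have $\E T'=d/2+o(n)$. Take $Z_A,F$ from Lemma \ref{lem:linear}. By symmetry, there are $Z_B$ generated from $(Y,Y')$ and a contraction $G$ with the corresponding properties. Put $Z:=(M,Z_A,Z_B)$. Then
\[
I(X,Y;Z)\le I(X,Y;M)+I(X,X';Z_A|M)+I(Y,Y';Z_B|M)=o(n).
\]

We first show that $F$ and $G$ almost coincide. Apply Lemma \ref{lem:moments} with $\mu=P$ and $f(x,y)=(\xi(x),\xi(y))$. Consider any quadratic form in $(\xi(X),\xi(Y))$ whose matrix is a function of $Z$ with bounded operator norm. Up to $o(n)$, its expectation can be computed as if $(X,Y)$ were independent of $Z$. Order the coordinates of $\xi(X)$ so that $\bx$ comes first, and likewise for $\xi(Y)$. Definition \ref{def:states} gives
\[
\E\,\xi(X)\xi(Y)^\top=\mathrm{diag}\big(\tfrac12\Id_d,\ \tfrac38\Id_d\big).
\]
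Write $F=(F_1\ F_2)$ and $G=(G_1\ G_2)$ accordingly. Since $\|F\|_2^2,\|G\|_2^2\le d$,
\begin{align*}
\E T'&=\E\langle F\xi(X),G\xi(Y)\rangle+o(n)\\
&=\E\big[\tfrac12\langle F_1,G_1\rangle+\tfrac38\langle F_2,G_2\rangle\big]+o(n)\\
&\le\frac d2-\E\Big[\tfrac14\|F_1-G_1\|_2^2+\tfrac1{16}\|F_2\|_2^2+\tfrac1{16}\|G_2\|_2^2\Big]+o(n).
\end{align*}
Hence the last expectation is $o(n)$. Using the same rule for quadratic forms, we can replace both $F$ and $G$ by $(F_1\ 0)$. That is, $\E|\bx'-F_1\bx|^2=o(n)$ and $\E|\by'-F_1\by|^2=o(n)$.

Next we estimate $T'-T$. Let $\bu:=\bx'-F_1\bx$ and $\bv:=F_1^\top\by'-\by$, so that
\begin{equation}
T'-T=\langle\bu,\by'\rangle+\langle\bx,\bv\rangle .\label{eq:diff}
\end{equation}
Since $F_1$ is a contraction, $|\bv|^2\le2d-2\langle\by',F_1\by\rangle=2\langle\by',\by'-F_1\by\rangle$. Therefore $\E|\bu|^2$ and $\E|\bv|^2$ are both $o(n)$, and by Cauchy--Schwarz,
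\begin{equation}
\E\sum_{j=1}^d(|u_j|+|v_j|)=o(n).\label{eq:l1}
\end{equation}
Round each coordinate of $\bu$ and $\bv$ to a neighboring integer, independently and without bias, to obtain $\hat\bu$ and $\hat\bv$. Given $u_j$, the variable $|\hat u_j|$ has mean $|u_j|$, and $\hat u_j$ has variance at most $|u_j|$. The same holds for $\hat v_j$. Let $\hat T:=\langle\hat\bu,\by'\rangle+\langle\bx,\hat\bv\rangle$. The coordinates of $\bx$ and $\by'$ are bounded by $\sqrt2$, so \eqref{eq:diff} and \eqref{eq:l1} give
\begin{equation}
\E(T'-T-\hat T)^2=o(n).\label{eq:est}
\end{equation}

Let $Z^*$ consist of $Z,\hat\bu,\hat\bv$, the coordinates of $\by'$ on the support of $\hat\bu$, and the coordinates of $\bx$ on the support of $\hat\bv$. Then $\hat T$ is a function of $Z^*$. Each component of $Z^*$ after $M$ is generated from the earlier components together with either $(X,X')$ or $(Y,Y')$. Hence $Z^*$ is rectangular by \eqref{eq:scheme}. For every $\beta>0$, Gibbs' inequality gives
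\[
H(\hat\bu,\hat\bv)\le2d\log\sum_{j\in\mathbb Z}e^{-\beta|j|}+\beta\,\E\sum_{j=1}^d(|u_j|+|v_j|).
\]
Taking $\beta$ large shows that $H(\hat\bu,\hat\bv)=o(n)$. By \eqref{eq:l1}, the expected number of revealed coordinates of $\bx$ and $\by'$ is also $o(n)$. Therefore $I(X,Y;Z^*)=o(n)$, and Lemma \ref{lem:predict} applies to $Z^*$.

Finally, let $\theta_n:=(T-d/2)/\sqrt n$ and $\theta_n':=(T'-d/2)/\sqrt n$. These converge in distribution to $\mathrm N(0,5)$ and $\mathrm N(0,4)$, respectively. By tightness and \eqref{eq:est}, along a subsequence, $(\theta_n,\theta'_n,\hat T/\sqrt n)$ converges in distribution to a triple $(\theta,\theta',\theta'-\theta)$. For every bounded continuous function $\varphi$, Lemma \ref{lem:predict} gives $\E[\theta_n\varphi(\hat T/\sqrt n)]\to0$. Since $\E\theta_n^2=5$, we can pass to the limit and obtain $\E[\theta\,\varphi(\theta'-\theta)]=0$. Hence $\E[\theta\,|\,\theta'-\theta]=0$, and
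\[
4=\E(\theta')^2=\E\theta^2+\E(\theta'-\theta)^2\ge5,
\]
which is a contradiction.
\end{IEEEproof}

\section{Linear Approximation of the Outputs}\label{sec:linear}

This section proves Lemma \ref{lem:linear}, and its assumptions are in force throughout. We reveal a few blocks of the input and a weak observation of the output. For $s,\tau\in[0,1]$, let $J_s$ contain each block index independently with probability $s$, and let
\[
U_\tau:=\sqrt\tau\,\bx'+\mathbf n,\qquad\mathbf n\sim\mathrm N(0,\Id_d),
\]
where $J_s$ and $\mathbf n$ are independent of each other and of everything else.

We use two standard identities for Gaussian channels \cite{gsv,pp}. If $(W,\bx')$ is independent of $\mathbf n$, and $\Sigma_\tau:=\Cov(\bx'|W,U_\tau)$, then
\begin{equation}
\frac{\mathrm d}{\mathrm d\tau}I(X';U_\tau|W)=\frac12\E\tr\Sigma_\tau,\qquad\frac{\mathrm d}{\mathrm d\tau}\E\tr\Sigma_\tau=-\E\|\Sigma_\tau\|_2^2 .\label{eq:immse}
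\end{equation}
Here $\tr\Sigma_\tau=d-|\E[\bx'|W,U_\tau]|^2$. In particular, $I(X';U_\tau|W)\le\tau d/2$.

Put $Z_s:=(M,J_s,X_{J_s})$, and let $p_i$ be the conditional distribution of the block $X_i$ given $(Z_s,U_\tau)$. The function
\[
g_\tau(s):=H(X_{J_s}|M,U_\tau,J_s)
\]
is a polynomial in $s$ with $g_\tau(0)=0$. Differentiating with respect to the inclusion probability of each block gives
\begin{align}
(1-s)\big(L-g_\tau'(s)\big)&=\E\sum_{i\notin J_s}D(p_i\Vert\Unif),\label{eq:g1}\\
-(1-s)^2g_\tau''(s)&=\sum_{i\ne j}I(X_i;X_j|Z_s,U_\tau).\label{eq:g2}
\end{align}
Thus $g_\tau$ is concave. The assumption on $\E T'$ forces it to be nearly linear.

\begin{lem}\label{lem:g}
Uniformly in $s,\tau\in[0,1]$,
\[
g_\tau(1)\le L-\frac{\tau d}2+\tau^2d+o(n),\qquad0\le g_\tau(s)-s\,g_\tau(1)\le\tau^2d+o(n).
\]
\end{lem}

\begin{IEEEproof}
Let $W:=(S,X_S)=(S,Y_S)$, and put $\Phi_A:=\E|\E[\bx'|M,W]|^2$ and $\Phi_B:=\E|\E[\by'|M,W]|^2$. The inputs are independent given $W$. By \eqref{eq:scheme}, the outputs are independent given $(M,W)$. Hence
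\begin{equation}
\sqrt{\Phi_A\Phi_B}\ge\E T'\ge d/2-o(n).\label{eq:cs}
\end{equation}
We will bound $I(W;U_\tau|M)=I(X';U_\tau|M)-I(X';U_\tau|M,W)$ from both sides.

For the lower bound, apply Pinsker's inequality to each trit of $X'$, and use subadditivity of entropy. This gives
\[
\E\big|\E[\bx'|M,U_\tau]\big|^2\le4\big(L-H(X'|M,U_\tau)\big)\le2\tau d+o(n).
\]
Integrating \eqref{eq:immse} gives $I(X';U_\tau|M)\ge(\tau-\tau^2)d/2-o(n)$. It also gives $I(X';U_\tau|M,W)\le\tau(d-\Phi_A)/2$. Therefore
\begin{equation}
I(W;U_\tau|M)\ge\frac{\tau\Phi_A}2-\frac{\tau^2d}2-o(n).\label{eq:lower}
\end{equation}

For the upper bound, note that $S$ is independent of $X$, and is independent of $U_\tau$ given $(X,M)$. Hence
\[
I(S;X,M,U_\tau)=I(S;M|X)\le I(X,Y;M)=o(n).
\]
Apply Marton's inequality conditionally on $(X,M,U_\tau)$. We obtain a set $\tilde S$ with the same distribution as $S$, which is independent of $(X,M,U_\tau)$ and differs from $S$ in $o(n)$ blocks on average. Fano's inequality for each block gives $H(W|\tilde S,X_{\tilde S})=o(n)$. Therefore
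\begin{align}
I(W;U_\tau|M)&\le I(X_{\tilde S};U_\tau|M,\tilde S)+o(n)\nonumber\\
&\le L/2-H(X_{\tilde S}|M,U_\tau,\tilde S)+o(n)\nonumber\\
&\stackrel{(a)}{\le}L/2-g_\tau(1/2)+o(n).\label{eq:upper}
\end{align}
For (a), change the distribution of $\tilde S_i$ from $(\frac38,\frac18,\frac18,\frac38)$ to $(\frac12,0,0,\frac12)$, one block at a time. By submodularity of entropy, none of these changes increases the conditional entropy.

By concavity,
\begin{equation}
2g_\tau(1/2)\ge g_\tau(1)=H(X|M,U_\tau)\ge L-\tau d/2-o(n).\label{eq:end}
\end{equation}
Combining \eqref{eq:lower}--\eqref{eq:end} gives $\Phi_A\le d/2+\tau d+o(n)$ for every fixed $\tau>0$, so $\Phi_A\le d/2+o(n)$. By symmetry, $\Phi_B\le d/2+o(n)$. Now \eqref{eq:cs} gives $\Phi_A\ge d/2-o(n)$, and \eqref{eq:lower} and \eqref{eq:upper} yield
\[
2g_\tau(1/2)\le L-\tau d/2+\tau^2d+o(n).
\]
Together with \eqref{eq:end}, this proves the first claim, and shows that $2g_\tau(1/2)-g_\tau(1)\le\tau^2d+o(n)$. The second claim follows because $g_\tau(s)-sg_\tau(1)$ is nonnegative and concave on $[0,1]$, and hence is at most twice its value at $1/2$.
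\end{IEEEproof}

For small $\tau$, Lemma \ref{lem:g} shows that \eqref{eq:g1} is at least about $\tau d/2$, whereas \eqref{eq:g2} is on average only of order $\tau^2d$. In other words, the individual input blocks account for all the information in $U_\tau$, and are almost pairwise independent. We now turn these two facts into bounds on covariance matrices.

\begin{IEEEproof}[Proof of Lemma \ref{lem:linear}]
Fix $0<\delta<1/4$. The constants in $O(\cdot)$ below are absolute, whereas the $o(n)$ terms may depend on $\delta$. We have $D(p\Vert q)=\sum_xq(x)\psi(p(x)/q(x)-1)$, where
\begin{equation}
\psi(z):=(1+z)\log(1+z)-z=z^2\int_0^1\frac{1-w}{1+wz}\,\mathrm dw .\label{eq:psi}
\end{equation}
The function $\psi(z)/z^2$ is positive and continuous on $[-1,8]$. Hence we can choose $0<\gamma\le\delta$ such that, for every distribution $p$ on $\Zt^2$,
\begin{equation}
(1-\delta)D(p\Vert\Unif)\le D\big((1-\gamma)p+\gamma\,\Unif\,\big\Vert\,\Unif\big)\le D(p\Vert\Unif).\label{eq:gamma}
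\end{equation}
Let $t:=\gamma\delta^4$, and consider $s\in[\delta,2\delta]$ and $\tau\in[0,t]$. Lemma \ref{lem:g} and concavity give
\begin{equation}
|g_\tau'(s)-g_\tau(1)|\le\tau^2d/\delta+o(n).\label{eq:slope}
\end{equation}
Let $Z_A:=(J_s,X_{J_s},U_\tau)$ and $Z:=(M,Z_A)$. Then $I(X,X';Z_A|M)\le sL+\tau d/2=O(\delta n)$. Since the schemes are conservative,
\begin{equation}
\E D(P_{X|Z}\Vert\Unif)+\E D(P_{X'|Z}\Vert\Unif)=O(\delta n)+o(n).\label{eq:cheap}
\end{equation}

Some of the distributions $p_i$ may be nearly degenerate, so we add noise. Let $\hat X_i$ equal $X_i$ with probability $1-\gamma$, and be a fresh uniform block otherwise, using independent randomness for each $i$. Define
\[
V_i:=\Cov(\xi(\hat X_i)|Z),\qquad\zeta_i:=V_i^{-1/2}\big(\xi(\hat X_i)-\E[\xi(\hat X_i)|Z]\big),\qquad\zeta:=(\zeta_1,\dots,\zeta_n).
\]
Given $Z$, every value of $\hat X_i$ has probability at least $\gamma/9$. Hence $V_i$ is invertible, and the coordinates of $\zeta_i$ form an orthonormal basis of the zero-mean functions of $\hat X_i$. Let
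\[
\Sigma:=\Cov(\bx'|Z),\qquad\Omega:=\E[\zeta\zeta^\top|Z],\qquad C:=\E[\bx'\zeta^\top|Z].
\]
Write $\bar\E$ for the expectation followed by the uniform average over $(s,\tau)\in[\delta,2\delta]\times[0,t]$. We bound the three matrices in turn.

For $\Sigma$, the second identity in \eqref{eq:immse}, and Lemma \ref{lem:moments} with \eqref{eq:cheap}, give
\begin{equation}
\bar\E\|\Sigma\|_2^2\le d/t,\qquad\bar\E\|\Sigma-\Id\|_1=O(\delta^{1/4}n)+o(n).\label{eq:Sigma}
\end{equation}

For $\Omega$, the diagonal blocks are identity matrices. For $i\ne j$, the squared Frobenius norm of block $(i,j)$ is the $\chi^2$-divergence of the conditional distribution of $(\hat X_i,\hat X_j)$ from the product of its marginals. Their likelihood ratio is at most $9/\gamma$, so by \eqref{eq:psi}, the $\chi^2$-divergence is at most $18/\gamma$ times the relative entropy. Data processing, \eqref{eq:g2} and \eqref{eq:slope} give
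\begin{equation}
\bar\E\|\Omega-\Id\|_2^2\le\frac{18}\gamma\sup_{\tau\le t}\frac{g'_\tau(\delta)-g'_\tau(2\delta)}\delta\le\frac{36t^2d}{\gamma\delta^2}+o(n)=36\delta^2td+o(n).\label{eq:Omega}
\end{equation}

For $C$, orthonormality gives
\[
\E\|C\|_2^2=\sum_i\Big(\E\big|\E[\bx'|Z,\hat X_i]\big|^2-\E\big|\E[\bx'|Z]\big|^2\Big).
\]
Hence, for each $s$,
\begin{align*}
\frac12\int_0^t\E\|C\|_2^2\,\mathrm d\tau&\stackrel{(a)}{=}\sum_i\big(I(X';U_t|Z_s)-I(X';U_t|Z_s,\hat X_i)\big)=\sum_iI(\hat X_i;U_t|Z_s)\\
&\stackrel{(b)}{\ge}(1-s)\Big((1-\delta)\big(L-g_t'(s)\big)-\big(L-g_0'(s)\big)\Big)\\
&\stackrel{(c)}{\ge}(1-2\delta)(1-\delta)\Big(1-\frac{4t}\delta\Big)\frac{td}2-o(n).
\end{align*}
Here (a) is by \eqref{eq:immse}. For (b), write each mutual information as the increase in the divergence of $\hat X_i$ from uniform. The indices in $J_s$ contribute zero, and \eqref{eq:gamma} and \eqref{eq:g1} apply to the others. Step (c) uses \eqref{eq:slope}, Lemma \ref{lem:g} and $g_0(1)=L-o(n)$. Therefore
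\begin{equation}
\bar\E\|C\|_2^2\ge d-O(\delta n)-o(n).\label{eq:C}
\end{equation}

We next show that \eqref{eq:C} does not come from a few large singular values. Let $\lambda_1,\dots,\lambda_d$ be the singular values of $C$, with orthonormal left singular vectors $l_k$ and right singular vectors $r_k$. Put $a_k:=r_k^\top\Omega r_k$ and $b_k:=l_k^\top\Sigma l_k$. By Cauchy--Schwarz, $\lambda_k^2\le a_kb_k$. Hence
\[
\lambda_k\ge\min\{\lambda_k^2,1\}\ge\lambda_k^2-|a_k-1|\,b_k-|b_k-1| .
\]
Summing over $k$ gives $\|C\|_1\ge\|C\|_2^2-\|\Omega-\Id\|_2\|\Sigma\|_2-\|\Sigma-\Id\|_1$. By \eqref{eq:Sigma} and \eqref{eq:Omega}, the average of $\|\Omega-\Id\|_2\|\Sigma\|_2$ is at most $6\delta d+o(n)$. Let $F$ be the partial isometry in the polar decomposition of $C$. It is a contraction determined by $Z$, and
\begin{equation}
\bar\E\langle\bx',F\zeta\rangle=\bar\E\|C\|_1\ge d-O(\delta^{1/4}n)-o(n).\label{eq:F}
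\end{equation}

It remains to replace $\zeta$ by $\xi(X)$. We have
\[
\zeta_i-\xi(X_i)=(\Id-V_i^{1/2})\zeta_i-\E[\xi(\hat X_i)|Z]+\big(\xi(\hat X_i)-\xi(X_i)\big).
\]
Given $Z$, the first term has mean square $\|\Id-V_i^{1/2}\|_2^2\le\|\Id-V_i\|_2^2$. Both $\Id-V_i$ and $\E[\xi(\hat X_i)|Z]$ are $O(1)$-Lipschitz functions of $p_i$ that vanish when $p_i$ is uniform. By Pinsker's inequality, the first two terms have mean square $O(D(p_i\Vert\Unif))$. The third has mean square $O(\gamma)$. Summing over $i$ and using \eqref{eq:cheap} gives $\bar\E|\zeta-\xi(X)|^2=O(\delta n)+o(n)$. Hence the lower bound in \eqref{eq:F} also holds for $\bar\E\langle\bx',F\xi(X)\rangle$. Since $\|F\|_2^2\le d$, Lemma \ref{lem:moments} and \eqref{eq:cheap} give $\bar\E|F\xi(X)|^2\le d+O(\delta^{1/4}n)+o(n)$. Expanding the square,
\[
\bar\E|\bx'-F\xi(X)|^2=O(\delta^{1/4}n)+o(n).
\]
For each $n$, fix a pair $(s,\tau)$ for which the expectation is at most this average. Letting $\delta\to0$ sufficiently slowly with $n$ completes the proof.
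\end{IEEEproof}

\appendix

\subsection{Proof of Proposition \ref{prop:basic}}\label{app:basic}

Any two of $r,r+x,r+2x$ determine $(r,x)$. Hence, tracing out two shares of $|\bar x\rangle\langle\bar z|$ gives $\Id/3$ if $x=z$, and $0$ otherwise. Taking tensor products proves the first claim.

Positions are permuted by permuting the qutrits of each party. The permutations of $\Zt$ are generated by $x\mapsto-x$ and $x\mapsto x+1$. The former is implemented by negating all three shares, and the latter by adding $0,1,2$ to the respective shares.

Each position belongs to $S$ with probability $1/2$, so its pair has distribution $Q$. Its agreement indicator has mean $2/3$ and variance $2/9$. Given $S$, the two indicators of a block are independent, with means $\frac13+\frac23\mathbf 1\{j\in S\}$ for $j=1,2$. Their covariance is therefore $\frac49(\frac38-\frac14)=\frac1{18}$, and the variance of their sum is $\frac49+\frac19=\frac59$.

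\subsection{Proof of Lemma \ref{lem:moments}}\label{app:moments}

Write $D:=D(\nu\Vert\mu^{\otimes k})$. Couple $W\sim\nu$ and $\tilde W\sim\mu^{\otimes k}$ by Marton's inequality, and let $\mathbf f,\tilde{\mathbf f}$ be the corresponding vectors. Then $\E|\mathbf f-\tilde{\mathbf f}|^2\le4c^2\sqrt{kD}$, so $\E|\mathbf f-\tilde{\mathbf f}|\le2c(kD)^{1/4}$. Both vectors have norm at most $c\sqrt k$, and $\E\tilde{\mathbf f}=0$. Hence
\[
\|\mathbf f\mathbf f^\top-\tilde{\mathbf f}\tilde{\mathbf f}^\top\|_1\le2c\sqrt k\,|\mathbf f-\tilde{\mathbf f}|,\qquad|\E\mathbf f|^2\le c\sqrt k\,\E|\mathbf f-\tilde{\mathbf f}| .
\]
Taking the expectation of the first inequality and adding the second gives the result.

\end{document}
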